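# On the cohomological dimension of the category of geometric Galois representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the category of geometric $p$-adic representations of a number field has cohomological dimension one if and only if the Bloch–Kato Selmer groups $H^1_g$ vanish in all non-negative weights. No local hypothesis is needed in either direction. We also show that vanishing in a single non-negative weight implies the weight-monodromy conjecture. In particular, the latter follows from the conjecture that all geometric representations are mixed motivic.

*Mathematics Subject Classification:* Primary 11F80, 11R34. Secondary 14F20, 14G20.

## 1. Introduction

Let $F$ be a number field, $p$ a prime and $E=\bar{\mathbb Q}_p$. A continuous finite-dimensional $E$-representation of $G_F$ is *geometric* if it is unramified almost everywhere and de Rham above $p$ [FoM]. Fontaine and Perrin-Riou [FPR] proposed that the category $\mathcal G_F$ of these representations should behave like the category of mixed motives over $F$. Put $H^1_g(F,V)=\operatorname{Ext}^1_{\mathcal G_F}(E,V)$. Define the weight $w(V)\in\mathbb Q$ of an irreducible object to be twice its average Hodge number. One then expects the following.

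- **a)** $\operatorname{Ext}^i_{\mathcal G_F}(V,W)=0$ for all $V,W$ and all $i\ge 2$.
- **b)** $H^1_g(F,V)=0$ for every irreducible $V$ with $w(V)\ge 0$.
- **c)** The weight $w$ of an irreducible object is an integer, and its multiset of Hodge numbers is stable under $h\mapsto w-h$.
- **d)** For $X$ smooth and proper over $F$, the representation $H^i(X_{\bar F},E)$ is semisimple.
- **e)** For such $X$, the weight-monodromy conjecture holds for $H^i(X_{\bar F},E)$ at every finite place, including those above $p$.

Statement a) is the Galois counterpart of Beilinson's conjecture that mixed motives over $F$ have cohomological dimension one. It says that the unipotent radical of the Tannakian group is free, a property that matters in the Chabauty–Kim method [Cor]. Statement b) belongs to the conjectures of Bloch and Kato [BK], d) is due to Grothendieck and Serre, and e) to Deligne and, above $p$, to Jannsen.

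For mixed Tate representations, the analogue of a) follows from Soulé's theorem, as in the work of Hain and Matsumoto [HM]. In general, b) and Poitou–Tate duality remove only the global obstructions to a), and the local obstruction groups are often nonzero. Statement e) is known in dimension at most two [RZ], [Mo] and, away from $p$, for complete intersections in toric varieties [Sc]. For arbitrary $X$ it predicts that the inertia invariants of $H^i$ have weights at most $i$. The unconditional bound in [Ya] is $2i-2$ for $i\ge 2$.

In this article we determine the relation between a) and b), and show that either one implies the rest of the list.

**Theorem 1.1.** *Fix the prime $p$.*

*i) Statements a) and b) are equivalent. Their validity does not depend on $F$.*

*ii) Suppose that for one integer $k\ge 0$ we have $H^1_g(F,V)=0$ for all irreducible $V$ of weight $k$. Then c) and e) hold over every number field.*

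*iii) Each of a) and b) implies all of a)–e).*

We do not prove any of the conjectures a)–e) themselves. The theorem settles these implications between them unconditionally. The equivalence in i) also holds for smaller categories, such as the one generated by an abelian variety over $\mathbb Q$ (Corollary 3).

Several ingredients have precedents. The tensor power argument is Deligne's [De, 1.8.4]. Twisting by characters that are trivial at a given place is the device of Luo, Rudnick and Sarnak [LRS], applied here to Selmer groups instead of $L$-functions. The link between local genericity and Selmer groups appears in Allen's work [Al]. The splitting in Lemma 8 is a variant of the canonical splitting of mixed Weil–Deligne representations of Betts and Litt [BL].

Section 2 collects facts on weights and duality. In section 3 we deduce b) from a), using Kummer classes and Chebotarev's theorem. Section 4 derives Hodge symmetry and local purity from vanishing in one weight. Section 5 uses this purity to remove the local obstructions and deduce a) from b). Section 6 treats the cohomology of varieties and completes the proof of Theorem 1.1.

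## 2. Preliminaries

Every representation is defined over a finite extension of $\mathbb Q_p$. Its continuous cohomology is computed there and then extended to $E$.

### 2.1. Extension groups

The category $\mathcal G_F$ is Tannakian and is stable under subquotients. Restriction and induction along finite extensions preserve geometric representations.

**Definition 1.** A full subcategory $\mathcal C\subseteq\mathcal G_F$ is *saturated* if it contains $E(1)$ and is stable under subquotients, duals, tensor products and extensions in $\mathcal G_F$.

Statements a) and b) make sense for any such $\mathcal C$, and $\operatorname{Ext}^1_{\mathcal C}(E,V)=H^1_g(F,V)$.

**Lemma 1.** *Statement a) holds for $\mathcal C$ if and only if $H^1_g(F,-)$ takes surjections in $\mathcal C$ to surjections. In that case let $\Pi$ be the Tannakian group of $\mathcal C$, and let $G'\to G$ be a surjection of linear algebraic groups with unipotent kernel. Then every homomorphism $\Pi\to G$ lifts to $G'$.*

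*Proof.* We have $\operatorname{Ext}^i(V,W)=\operatorname{Ext}^i(E,V^*\otimes W)$. Every class in $\operatorname{Ext}^2(E,V)$ is the boundary of a class in $\operatorname{Ext}^1(E,M)$ for some exact sequence $0\to V\to A\to M\to 0$. Every class of higher degree is a Yoneda product with a class of degree two. This proves the equivalence.

For the lifting we may assume that the kernel is a vector group $Z$. The pull-back of $G'$ is then an extension of $\Pi$ by the representation $Z$. Such extensions are classified by $H^2(\Pi,Z)=\operatorname{Ext}^2_{\mathcal C}(E,Z)$ (see [DG, II.3, III.6]), which vanishes. ∎

### 2.2. Weil–Deligne representations

Let $v$ be a finite place with residue field of order $q$. Write $W_v$ for its Weil group, $I_v$ for inertia and $\Phi$ for a geometric Frobenius. There is an exact tensor functor $V\mapsto D_v(V)$ from $\mathcal G_F$ to Weil–Deligne representations, compatible with restriction to finite extensions. For $v\mid p$ it is Fontaine's functor [Fo], which applies by [Be]. Inertia acts on $D_v(V)$ through a finite quotient, and $\Phi N\Phi^{-1}=q^{-1}N$. We put
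$$h_v(V)=\dim D_v(V)^{W_v,\,N=0}.$$
This equals $\dim H^0(F_v,V)$ if $v\nmid p$, and $\dim D_{\rm cris}(V)^{\varphi=1}$ if $v\mid p$. The condition $h_v\neq 0$ is preserved by tensor products and by restriction.

A *Weil number of weight* $j\in\mathbb Z$ is an element of $E$ that is integral over $\mathbb Z[1/q]$ and all of whose complex absolute values equal $q^{j/2}$. For a Weil–Deligne representation $D$, let $D^{(j)}$ be the sum of the generalized eigenspaces of $\Phi$ for Weil numbers of weight $j$. It does not depend on $\Phi$, it is stable under $W_v$, and $ND^{(j)}\subseteq D^{(j-2)}$.

**Definition 2.** We call $D$ *balanced of weight* $w\in\mathbb Z$ if $N^i:D^{(w+i)}\to D^{(w-i)}$ is bijective for all $i\ge 0$.

If all eigenvalues of $\Phi$ are Weil numbers, this is the conclusion of the weight-monodromy conjecture. Other eigenvalues are subject to no condition.

### 2.3. Hodge numbers and weights

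For $\tau:F\to E$, let $H_\tau(V)$ be the multiset of jumps of the Hodge filtration on the $\tau$-component of $D_{\rm dR}(V)$. Thus $H_\tau(E(1))=\{-1\}$. Let $H(V)$ be the union of the $H_\tau(V)$, with multiplicities. For $V\neq0$ put
$$w(V)=\frac{2}{[F:\mathbb Q]\dim V}\sum_{h\in H(V)}h .$$
We say that $V$ *has weight* $w$ if $w(U)=w$ for every irreducible constituent $U$ of $V$.

Geometric characters are the $p$-adic realizations of algebraic Hecke characters. We use the following standard facts (see [Se], and [Con, App. B] for places above $p$).

- **(H1)** If $\psi$ is a geometric character, then for every finite $v$ the eigenvalue of $\Phi$ on $D_v(\psi)$ is a Weil number of weight $w(\psi)$.
- **(H2)** Let $L\subset E$ be a CM field, Galois over $\mathbb Q$, with complex conjugation $c$. Let $n:\operatorname{Gal}(L/\mathbb Q)\to\mathbb Z$ be a function with $n(\sigma)+n(c\sigma)$ constant. Then $G_L$ has a geometric character $\psi$ with Hodge numbers $n(\sigma)$. If $\lambda$ is a prime of $L$ with $\lambda^h=(\varpi)$, the $h$-th power of the eigenvalue of $\Phi$ on $D_\lambda(\psi)$ is $\prod_\sigma\sigma(\varpi)^{n(\sigma)}$, up to a root of unity.
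- **(H3)** If $F$ has a real place, every geometric character of $G_F$ is a character of finite order times some $E(m)$.

Let $X$ be smooth and proper. Applying (H1) and the Weil conjectures to the determinants of the constituents of $H^i(X_{\bar F},E)$ shows that this representation has weight $i$.

**Lemma 2.** *Restriction and induction preserve the property of having weight $w$. If $V$ and $V'$ have weights $w$ and $w'$, then $V^*$ has weight $-w$ and $V\otimes V'$ has weight $w+w'$.*

*Proof.* Let $F'/F$ be finite Galois and $V$ irreducible. The constituents of $V|_{G_{F'}}$ are conjugate under $G_F$. They therefore have the same weight, which must be $w(V)$. Hence a representation has weight $w$ if and only if its restriction does. Passing to a Galois closure gives the same for any finite extension, and Mackey's formula then handles induction. The claim on duals is clear.

For tensor products we argue as in [De, 1.3]. We may assume that $V$ and $V'$ are irreducible and that the Zariski closure $R$ of the image of $G_F$ on $V\oplus V'$ is connected. Let $Z$ be the connected centre of the reductive group $R$. The homomorphism $w:X^*(R)\to\mathbb Q$ extends to $X^*(Z)_{\mathbb Q}=X^*(R)_{\mathbb Q}$. For an irreducible representation $U$ of $R$, the weight $w(U)=w(\det U)/\dim U$ is the value of this extension on the central character of $U$. Central characters multiply under tensor products. ∎

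For an integer $k\ge 0$ we consider the statement

- **b$_k$)** $H^1_g(F,V)=0$ for every irreducible $V\in\mathcal G_F$ of weight $k$.

Since $H^1_g(F,-)$ is half exact, the word "irreducible" may be dropped. In the same way, b) extends to all $V$ whose constituents have non-negative weights.

**Lemma 3.** *For the category $\mathcal G_F$, the validity of each of a), b) and b$_k$) is independent of $F$.*

*Proof.* For $F'/F$ finite we have $H^1_g(F',V)=H^1_g(F,\operatorname{Ind}V)$. Moreover, every $V\in\mathcal G_F$ is functorially a direct summand of $\operatorname{Ind}\operatorname{Res}V$. By Lemmas 1 and 2, each statement holds for $F'$ if and only if it holds for $F$. Now compare with $\mathbb Q$. ∎

### 2.4. Duality

Put $L_v(V)=H^1(F_v,V)$ for $v\nmid p$. For $v\mid p$ let $L_v(V)=H^1_g(F_v,V)$ be the group of de Rham extensions. Let $t_v(V)$ be the number of negative Hodge numbers at the embeddings inducing $v$, so that $t_v=0$ for $v\nmid p$. Put $t(V)=\sum_vt_v(V)$. Local duality, the local Euler characteristic formula and [BK, §3] give
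$$\dim L_v(V)-\dim H^0(F_v,V)=t_v(V)+h_v(V^*(1)).\tag{1}$$
The annihilator of $L_v(V)$ in $H^1(F_v,V^*(1))$ is zero for $v\nmid p$. For $v\mid p$ it is $H^1_e(F_v,V^*(1))$, which is contained in $L_v(V^*(1))$.

Let $S$ be a finite set of finite places containing those above $p$ and those where $V$ ramifies. Let $G_S$ be the Galois group of the maximal extension unramified outside $S$ and infinity. The Poitou–Tate sequence [FPR, II] reads
$$H^1(G_S,V)\to\bigoplus_{v\mid p}\frac{H^1(F_v,V)}{L_v(V)}\to\Sigma^*\to H^2(G_S,V)\to\bigoplus_{v\in S}H^2(F_v,V)\to H^0(F,V^*(1))^*\to0.\tag{2}$$
Here $\Sigma\subseteq H^1_g(F,V^*(1))$ is the Selmer group defined by the annihilators. The kernel of the first map lies in $H^1_g(F,V)$.

**Lemma 4.** *Suppose that $F$ is totally imaginary and that $V$ has weight $k\geq 0$. For every finite place $v_0$,*
$$\dim H^1_g(F,V)\ \ge\ t(V)-\tfrac12[F:\mathbb Q]\dim V+h_{v_0}(V^*(1)).$$

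*Proof.* Choose $S$ containing $v_0$. We have $H^0(F,V^*(1))=0$ for weight reasons. The global Euler characteristic formula and (2) give
$$\dim H^1(G_S,V)\ge\tfrac12[F:\mathbb Q]\dim V+\sum_{v\in S}\dim H^2(F_v,V).$$
For $v\nmid p$ we have $\dim H^2(F_v,V)=h_v(V^*(1))$. For $v\mid p$, formula (1) gives
$$\dim H^1(F_v,V)/L_v(V)=\dim H^2(F_v,V)+[F_v:\mathbb Q_p]\dim V-t_v(V)-h_v(V^*(1)).$$
Subtracting gives the stated lower bound for the kernel of the first map in (2). ∎

## 3. Cohomological dimension one implies the vanishing of Selmer groups

In this section $\mathcal C\subseteq\mathcal G_F$ is a saturated subcategory satisfying a).

**Lemma 5.** *Let $Y\in\mathcal C$ be unramified at a place $v\nmid p$. Then $Y$ and its semisimplification $Y^{\rm ss}$ become isomorphic on restriction to $G_{F_v}$.*

*Proof.* It suffices to show that every exact sequence $0\to Y'\to Y\to Y''\to0$ in $\mathcal C$ splits over $F_v$. Put $M=\operatorname{Hom}(Y'',Y')$ and let $b\in H^1_g(F,M)$ be the class of the sequence. Its restriction $b_v$ lies in $H^1(\kappa,M)$, where $\kappa$ is the residue field at $v$.

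Choose $x\in F^\times$ with $\operatorname{ord}_v(x)=1$. The Kummer extension $0\to E(1)\to K_x\to E\to0$ is geometric, so it lies in $\mathcal C$. By Lemma 1, the class $b$ lifts to $H^1_g(F,M\otimes K_x)$. Hence $b_v\cup x=0$ in $H^2(F_v,M(1))$. The residue map $H^2(F_v,M(1))\to H^1(\kappa,M)$ sends $b_v\cup x$ to $\pm b_v$. Therefore $b_v=0$. ∎

**Lemma 6.** *Let $G$ be an algebraic quotient of the Tannakian group of $\mathcal C$, and let $T$ be a maximal torus of $G$. Then $\operatorname{Lie}(G)^T=\operatorname{Lie}(T)$.*

*Proof.* Let $Y$ be a faithful representation of $G$, and let $R$ be the quotient of $G$ by its unipotent radical. Let $\Omega\subseteq G^\circ$ be the preimage of the set of regular semisimple elements of $R^\circ$. It is a dense open subset of $G^\circ$.

Consider the Frobenius elements at places prime to $p$ where $Y$ is unramified. By Chebotarev's theorem their images are Zariski dense in $G$. So those lying in $\Omega$ are dense in $G^\circ$. Such an element acts semisimply on $Y^{\rm ss}$, which is a representation of $R$. By Lemma 5 it acts semisimply on $Y$.

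Thus the semisimple elements are dense in $G^\circ$. Each of them is conjugate to an element of $T$, so the conjugation map
$$G^\circ/Z_{G^\circ}(T)\times T\longrightarrow G^\circ$$
is dominant. It follows that $\dim Z_{G^\circ}(T)=\dim T$. ∎

**Theorem 3.1.** *If $F$ has a real place, then $\mathcal C$ satisfies b).*

*Proof.* Suppose that $V\in\mathcal C$ is irreducible of dimension $n$, that $w(V)\ge0$, and that $H^1_g(F,V)\ne0$. We construct a quotient of the Tannakian group $\Pi$ that contradicts Lemma 6.

Put $P=V\oplus E(1)$. Its two summands are not isomorphic, because their weights differ. Let $R$ be the image of $\Pi$ in $\operatorname{GL}(P)$, a reductive group. A nonzero class in $H^1_g(F,V)$ and a nonzero Kummer class together define a homomorphism
$$\rho_1:\Pi\longrightarrow P\rtimes R .$$
This homomorphism is surjective. Indeed, its image meets $P$ in an $R$-submodule. A proper submodule projects to zero in $V$ or in $E(1)$. The corresponding cocycle would then factor through $R$, and would be a coboundary.

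By (H3), the character $\det V\otimes E(m)$ has finite order for $m=n\,w(V)/2$, and $m$ is a non-negative integer. Let $\mathfrak n$ be the free Lie algebra on $P$ modulo brackets of length greater than $n+m$. Put $U=\exp\mathfrak n$ and $G=U\rtimes R$. By Lemma 1, $\rho_1$ lifts to $\rho:\Pi\to G$. The subgroup $\rho(\Pi)\cap U$ surjects onto $U^{\rm ab}=P$, so it equals $U$. Hence $\rho$ is surjective.

Let $T$ be a maximal torus of $R$. It is also a maximal torus of $G$. Choose a basis $e_1,\dots,e_n$ of $V$ consisting of $T$-eigenvectors, and a basis $z$ of $E(1)$. Consider
$$\xi=\operatorname{ad}(z)^m\operatorname{ad}(e_n)\cdots\operatorname{ad}(e_2)\,e_1\in\mathfrak n .$$
This element is nonzero, because the word $z^me_n\cdots e_2e_1$ has coefficient $1$ in its expansion in the tensor algebra. The torus $T$ acts on $\xi$ through $\det V\otimes E(m)$, hence trivially. This contradicts Lemma 6. ∎

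## 4. Consequences of vanishing in one weight

In this section we assume b$_k$) for some integer $k\ge0$. By Lemma 3 it holds over every number field.

### 4.1. Hodge symmetry

**Proposition 4.1.** *If $V\ne 0$ has weight $w$, then $H(V)$ is stable under $h\mapsto w-h$. In particular $w\in\mathbb Z$.*

*Proof.* After induction we may assume $F=\mathbb Q$. Let $n>0$ satisfy $nw\in2\mathbb Z$. Then $V_n=V^{\otimes n}(nw/2)$ has weight $0$. Let $h_1\le\dots\le h_d$ be its Hodge numbers. We claim that
$$h_i+h_{d+1-i}\ge-k-1\qquad\text{for all }i.\tag{3}$$

Suppose that (3) fails for some $i$. Let $K$ be an imaginary quadratic field. By (H2) there is a geometric character $\psi$ of $G_K$ with Hodge numbers $-h_i-1$ and $k+h_i+1$. The representation $V_n\otimes\psi$ of $G_K$ has weight $k$. It has at least $i$ negative Hodge numbers at the first embedding and at least $d+1-i$ at the second. Lemma 4 gives $H^1_g(K,V_n\otimes\psi)\ne0$, contrary to b$_k$). This proves (3).

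For real $x>0$ put $f(x)=\sum_{h\in H(V)}x^{h-w/2}$, so that $f(x)^n=\sum_ix^{h_i}$. For $x>1$, inequality (3) gives $x^{k+1}f(x)^n\ge f(x^{-1})^n$. Letting $n$ grow, we obtain $f(x)\ge f(x^{-1})$. The same argument for $V^*$ gives the opposite inequality. So $f(x)=f(x^{-1})$, which is the stated symmetry. ∎

### 4.2. Local invariants

**Proposition 4.2.** *If $W\in\mathcal G_F$ has weight $w<0$, then $h_v(W)=0$ for every finite place $v$.*

*Proof.* Suppose $h_v(W)\ne0$, and let $\ell$ be the prime below $v$.

We first adjust the weight. The elliptic curve $y^2+xy=x^3+\ell$ has split multiplicative reduction at $v$. Its first cohomology $C$ has weight $1$, and Tate's uniformization shows that $h_v(C)\ne0$. By Proposition 4.1, $w$ is an integer. Choose $n>0$ such that $m=-nw-k-2\ge0$. Then
$$W'=W^{\otimes n}\otimes C^{\otimes m}$$
has weight $-k-2$, and $h_v(W')\ne0$.

We next adjust the Hodge numbers without changing anything at $v$. Choose an imaginary quadratic field $K$ in which $\ell$ is inert. Replace $F$ by $FK$ and $v$ by a place above it. Let $\psi$ be a geometric character of $G_K$ with Hodge numbers $1$ and $-1$, so that $\psi$ has weight $0$. By (H2) with $\varpi=\ell$, the character $D_v(\psi)$ has finite order. Let $a$ be a large positive multiple of this order, and put
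$$V=W'^*(1)\otimes\psi^a .$$

The representation $V$ has weight $k$, and $h_v(V^*(1))=h_v(W')\ne0$. Since $a$ is large, all Hodge numbers of $V$ are negative at half of the embeddings of $F$, and all are positive at the other half. Thus $t(V)=\frac12[F:\mathbb Q]\dim V$. Lemma 4 gives $H^1_g(F,V)\ne0$, contrary to b$_k$). ∎

### 4.3. Purity of the monodromy filtration

The next lemma realizes a Weil number by a Hecke character, as in Honda's theorem [Ho].

**Lemma 7.** *Let $V$ have weight $w$. Then $N$ is injective on $D_v(V)^{(j)}$ for every $j>w$.*

*Proof.* Suppose not. Then $\Phi$ has an eigenvalue $\alpha$ on $\ker N$ that is a Weil number of weight $j>w$. Choose a CM field $L\subset E$, Galois over $\mathbb Q$, containing $\alpha$. We have $\alpha\bar\alpha=q^j$. Choose a finite extension $F'$ of $F$ containing a copy of $L$, and a place $v'$ of $F'$ above $v$. Let $\lambda$ be the prime of $L$ below $v'$, and write $\lambda^h=(\varpi)$.

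Put $n(\sigma)=\operatorname{ord}_{\sigma\lambda}(\alpha)$. Then $n(\sigma)+n(c\sigma)=\operatorname{ord}_{\sigma\lambda}(q^j)$ is constant. Let $\psi$ be a character as in (H2), and put $\beta=\prod_\sigma\sigma(\varpi)^{n(\sigma)}$. If $d$ is the order of the decomposition group of $\lambda$, then $\beta$ and $\alpha^{hd}$ generate the same ideal. Their quotient $u$ is a unit such that $u\bar u$ is a positive rational number. So $u\bar u=1$, and $u$ is a root of unity.

Enlarge $F'$ so that inertia acts trivially on $D_{v'}(V)$ and $D_{v'}(\psi)$. Frobenius at $v'$ then has an eigenvalue $\alpha'$ on $\ker N$ which is a positive power of $\alpha$ up to a root of unity. Let $\gamma$ be its eigenvalue on $D_{v'}(\psi)$. By the previous paragraph, $\alpha'^a=\gamma^b$ for some integers $a,b>0$. Comparing absolute values and using (H1), we get $aj=b\,w(\psi)$.

It follows that $V^{\otimes a}\otimes\psi^{-b}$ has weight $a(w-j)<0$ and nonzero $h_{v'}$. This contradicts Proposition 4.2. ∎

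**Theorem 4.1.** *If $V\neq 0$ has weight $w$, then $D_v(V)$ is balanced of weight $w$ for every finite place $v$.*

*Proof.* The graded space $\bigoplus_jD_v(V)^{(j)}$ has a basis made of strings $e_0,\dots,e_m$. Here $e_i\in D_v(V)^{(j+2i)}$ for some $j$, and $Ne_i=e_{i-1}$ with $e_{-1}=0$. We must show that the centre $j+m$ of each string equals $w$.

The vector $\sum_i(-1)^ie_i\otimes e_{m-i}$ is a nonzero element of $D_v(V\otimes V)^{(2j+2m)}$ killed by $N$. Lemma 7 gives $j+m\le w$. The dual string in $D_v(V^*)$ has centre $-(j+m)$, so the same argument gives $j+m\ge w$. ∎

## 5. The vanishing of Selmer groups implies cohomological dimension one

In this section $\mathcal C\subseteq\mathcal G_F$ is a saturated subcategory satisfying b) and the following condition.

- **(P)** Every irreducible $V\in\mathcal C$ has integral weight, and $D_v(V)$ is balanced of that weight for every finite $v$.

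For $\mathcal C=\mathcal G_F$, condition (P) follows from b) by section 4.

By b) and Lemma 2, we have $\operatorname{Ext}^1(A,B)=0$ for irreducible $A,B\in\mathcal C$ with $w(B)\ge w(A)$. By reordering a composition series, every $Y\in\mathcal C$ therefore acquires a finite increasing filtration $W_\bullet Y$ with $\operatorname{gr}^W_nY$ semisimple of weight $n$. Moreover
$$H^1_g(F,W_{-1}Y)\longrightarrow H^1_g(F,Y)\quad\text{is surjective,}\tag{4}$$
because $H^1_g(F,Y/W_{-1}Y)=0$.

### 5.1. The local obstructions

Fix a finite place $v$. For $Y\in\mathcal C$ and $i\in\mathbb Z$, let $Y[i]$ be the generalized eigenspace of $\Phi$ on $D_v(Y)^{I_v}$ for the eigenvalue $q^i$. Let $Y\langle i\rangle\subseteq Y[i]$ be the eigenspace itself. The functor $Y\mapsto Y[i]$ is exact. If $Y$ has weight $w$ and $2i\ge w$, then (P) gives bijections
$$N^{2i-w}:Y[i]\xrightarrow{\sim}Y[w-i],\qquad N^{2i-w}:Y\langle i\rangle\xrightarrow{\sim}Y\langle w-i\rangle.\tag{5}$$

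**Lemma 8.** *For every exact sequence $0\to Y'\to Y\to Y''\to0$ in $\mathcal C$, the map $D_v(Y)\to D_v(Y'')$ has a $W_v$-equivariant section. In particular the functors $Y\mapsto Y\langle i\rangle$ are exact.*

*Proof.* The sequence defines an extension of $E$ by $\operatorname{Hom}(Y'',Y')$. By (4), this is the push-out of an extension
$$0\to M\to B\to E\to0\qquad\text{with }M=W_{-1}M.$$
It suffices to find a $W_v$-invariant lift of $1$ in $D_v(B)$. We claim that there is a unique lift $e\in B[0]$ of $1$ such that
$$N^ne\in D_v(W_{-n-1}M)\qquad\text{for all }n\ge1.\tag{6}$$

Suppose that a lift $e$ satisfies (6) for all exponents smaller than $n$. Then $N^ne\in(W_{-n}M)[-n]$. By (5), the map
$$N^n:(\operatorname{gr}^W_{-n}M)[0]\longrightarrow(\operatorname{gr}^W_{-n}M)[-n]$$
is bijective. So we can change $e$ by an element of $(W_{-n}M)[0]$ to satisfy (6) for $n$ as well. This change does not affect the earlier conditions, and existence follows. The injectivity of the same maps shows that the difference of two solutions lies in $D_v(W_{-n}M)$ for all $n$. This proves uniqueness.

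The vector $\Phi e$ is also a lift of $1$ satisfying (6). Hence $\Phi e=e$. ∎

**Lemma 9.** *Let $0\to V\to A\to M\to0$ be an exact sequence in $\mathcal C$ with $A=W_{-1}A$. Then $L_v(A)\to L_v(M)$ is surjective.*

*Proof.* Let $Y\in\mathcal C$ be irreducible of weight $w\ge-1$. The bijection $N^{w+2}:Y\langle w+1\rangle\to Y\langle-1\rangle$ of (5) factors through $Y\langle0\rangle$. So $N:Y\langle0\rangle\to Y\langle-1\rangle$ is surjective. By Lemma 8, the same holds for every $Y\in\mathcal C$ whose constituents have weights at least $-1$. For such $Y$ we get
$$h_v(Y)=\dim Y\langle0\rangle-\dim Y\langle-1\rangle,$$
and the right-hand side is additive in exact sequences. This applies to
$$0\to M^*(1)\to A^*(1)\to V^*(1)\to0.$$
Since $t_v$ is additive too, (1) shows that $\dim L_v-\dim H^0(F_v,-)$ is additive on the given sequence.

Now $L_v$ is $\operatorname{Ext}^1(E,-)$ in the abelian category of representations of $G_{F_v}$, or of de Rham representations if $v\mid p$. We therefore have an exact sequence
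$$0\to H^0(F_v,V)\to H^0(F_v,A)\to H^0(F_v,M)\to L_v(V)\to L_v(A)\to L_v(M).$$
The alternating sum of the dimensions is zero, so the last map is surjective. ∎

### 5.2. The global obstruction

**Theorem 5.1.** *The category $\mathcal C$ satisfies a).*

*Proof.* Let $0\to V\to A\to M\to0$ be exact in $\mathcal C$ and let $b\in H^1_g(F,M)$. By Lemma 1 it suffices to lift $b$ to $H^1_g(F,A)$. By induction on the length we may assume that $V$ is irreducible. By (4) we may replace $M$ by $W_{-1}M$ and $A$ by its preimage.

Suppose first that $w(V)\ge-1$. Then all constituents of $M^*\otimes V$ have non-negative weight. By b) the sequence splits, so $b$ lifts.

Suppose now that $w(V)\le-2$. Then $A=W_{-1}A$, and $H^1_g(F,V^*(1))=0$ by b). Choose $S$ containing the places above $p$ such that $A$ and $b$ are unramified outside $S$. In the sequence (2) for $V$ we have $\Sigma=0$.

By Lemma 9, for each $v\in S$ the class $b_v$ has a lift $a'_v\in L_v(A)$. So the boundary of $b$ in $H^2(G_S,V)$ vanishes at all $v\in S$. By (2) it is zero, and $b$ has a lift $a\in H^1(G_S,A)$.

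It remains to make this lift de Rham. For $v\mid p$, the difference $a'_v-a_v$ is the image of some $c_v\in H^1(F_v,V)$. The first map in (2) is surjective. So there is a class $c\in H^1(G_S,V)$ whose restriction is congruent to $c_v$ modulo $L_v(V)$ for every $v\mid p$. Adding the image of $c$ to $a$ gives a lift of $b$ in $H^1_g(F,A)$. ∎

*Proof of Theorem 1.1 i).* By Lemma 3 we may take $F=\mathbb Q$. Theorem 3.1 shows that a) implies b). If b) holds, then $\mathcal G_F$ satisfies (P) by Proposition 4.1 and Theorem 4.1. Theorem 5.1 then gives a). ∎

## 6. Relationship to the cohomology of varieties

### 6.1. The weight-monodromy conjecture

Let $X$ be smooth and proper over a number field $F$, and put $V=H^i(X_{\bar F},E)$. All eigenvalues of $\Phi$ on $D_v(V)$ are Weil numbers. For $v\nmid p$ this follows from de Jong's alterations and the spectral sequence of [RZ]; see [FlM, §10.1]. That argument expresses a power of each eigenvalue through the cohomology of smooth proper varieties over a finite field, so it also gives the integrality required in section 2.2. For $v\mid p$ one uses [Ts] and the spectral sequence of [Mo] instead.

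*Proof of Theorem 1.1 ii) and iii).* Assume b$_k$). Statement c) is Proposition 4.1. Since $V$ has weight $i$, Theorem 4.1 and the preceding paragraph give e). This proves ii).

Statement b) contains b$_0$), so it implies c) and e). It also implies that every object having a single weight is semisimple, which gives d). Together with i), this proves iii). ∎

**Corollary 1.** *Assume a), or b$_k$) for one integer $k\ge0$. Let $K$ be a finite extension of $\mathbb Q_\ell$ with $\ell\ne p$, and let $X$ be smooth and proper over $K$. Then the weight-monodromy conjecture holds for $H^i(X_{\bar K},\mathbb Q_p)$.*

*Proof.* Choose a dense number field $F\subset K$. Then $X$ is the fibre at a point $s\in B(K)$ of a smooth proper family over a smooth $F$-variety $B$. By Kisin's theorem [Ki], the isomorphism class of the $G_K$-representation on the stalk of a lisse $p$-adic sheaf is locally constant on $B(K)$. By the implicit function theorem, the points of $B(K)$ that are algebraic over $F$ are dense. We may therefore assume that $X$ is defined over a number field with completion $K$. Now apply e). ∎

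**Corollary 2.** *Suppose that every object of $\mathcal G_F$ is a subquotient of a direct sum of representations $H^i(Y_{\bar F},E)(n)$, where the $Y$ are arbitrary varieties over $F$. Then e) and the conclusion of Corollary 1 hold.*

*Proof.* Such a subquotient has an increasing $G_F$-stable filtration $W_\bullet$ whose $j$-th graded piece has weight $j$ (see [Ja, §6]). Let $B$ be an extension of $E$ by a representation of weight $1$. Then $W_0B$ maps isomorphically onto $E$, so the extension splits. Hence b$_1$) holds. ∎

### 6.2. Abelian varieties

**Corollary 3.** *Let $F$ have a real place and let $A$ be an abelian variety over $F$. Let $\mathcal C_A$ be the smallest saturated subcategory containing $H^1(A_{\bar F},E)$. Then a) holds for $\mathcal C_A$ if and only if b) holds for $\mathcal C_A$.*

*Proof.* The representation $H^1(A_{\bar F},E)$ is semisimple [Fa]. It satisfies the weight-monodromy conjecture at all finite places ([SGA7, IX], [CI]). The irreducible objects of $\mathcal C_A$ are direct summands of Tate twists of its tensor powers. Purity of the monodromy filtration is preserved by these operations [De, 1.6.9]. So $\mathcal C_A$ satisfies (P), and Theorems 3.1 and 5.1 apply. ∎

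For example, let $A$ be an elliptic curve over $\mathbb Q$ without complex multiplication. Then $\mathcal C_A$ has cohomological dimension one if and only if
$$H^1_g\bigl(\mathbb Q,\operatorname{Sym}^nH^1(A_{\bar{\mathbb Q}},E)(r)\bigr)=0\qquad\text{for all }n\ge0\text{ and all integers }r\le n/2.$$

### 6.3. Remarks

a) The full Bloch–Kato formula for orders of vanishing rules out poles of bad Euler factors at integers in the range of absolute convergence, since such a pole would make the order negative. Theorem 1.1 ii) assumes nothing about $L$-functions. For $k=0$ its hypothesis is just that geometric representations of a single weight are semisimple. The proof needs $H^1_g$ and not only $H^1_f$, because the last term of (1) is absent for $H^1_f$.

b) Semisimplicity of Frobenius is neither assumed nor obtained for irreducible representations. By Lemma 8, under b) it passes from the irreducible objects to all of $\mathcal G_F$.
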